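\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{corI}{Corollary}
\newtheorem*{propI}{Proposition}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\rII}{\mathrm{II}}
\newcommand{\rIII}{\mathrm{III}}
\newcommand{\rIV}{\mathrm{IV}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}

\title{On the complete classification of log Enriques surfaces}
\author{Claude}
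\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify all log Enriques surfaces, of any index and any rank. Apart from two quotients of abelian surfaces, every rational one is crepant birational to a rational elliptic surface with a boundary on one or two fibres, and we list these pairs. The possible indices are $1,\dots,11,13,14,17,19$. For each index $I\ge2$, the crepant classes of surfaces covered by a K3 surface are all parametrized by a single irreducible arithmetic quotient, of dimension $\lfloor 22/I\rfloor-1$. It follows that there are exactly seventeen log Enriques surfaces up to crepant birational maps and $\Q$-Gorenstein deformations.
\end{abstract}

\maketitle

\section*{Introduction}

All varieties are defined over $\C$. A \emph{log Enriques surface} is a normal projective surface $Z$ with quotient singularities such that $K_Z\equiv0$ and $H^1(Z,\OO_Z)=0$ \cite{Z}. Du Val points are allowed here. Together with abelian and bielliptic surfaces, these are all the klt surfaces with numerically trivial canonical class. They also occur as bases of elliptic Calabi--Yau threefolds \cite{O}.

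The \emph{index} of $Z$ is the least $I>0$ with $IK_Z\sim0$. The associated cyclic cover $\overline S\to Z$ of degree $I$, the \emph{canonical cover}, is \'etale in codimension one. The surface $\overline S$ is either a K3 surface with Du Val points or an abelian surface, and we say accordingly that $Z$ is \emph{of K3 type} or \emph{of abelian type}. There are only two surfaces of abelian type \cite{Bl,Z}. If $Z$ is not rational, it is a K3 or Enriques surface with Du Val points.

Log Enriques surfaces of index at least $2$ are bounded \cite{Al}, and $I\le21$ \cite{Bl,Z}. Their classification has been pursued one class at a time. Oguiso and Zhang found the seven extremal surfaces, those for which the singularities of $\overline S$ have rank $19$ \cite{OZ1}. They also treated the indices $13,17,19$ \cite{OZ2} and $11$ \cite{OZ3}. Wang studied rank $18$ \cite{Wa}, and Kudryavtsev the surfaces with a discrepancy $\le-6/7$ \cite{Ku1,Ku2}. Index $2$ belongs to the theory of Coble surfaces \cite{DZ}. On the K3 side, non-symplectic automorphisms of prime order are classified (see \cite{AST}), and Brandhorst and Hofmann enumerated those of all orders by computer \cite{BH}. From their tables, Esser, Totaro and Wang deduced that the largest index is $19$ \cite[Proposition 6.1]{ETW}.

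The lists obtained in this way are long, for two reasons. First, a surface has many crepant contractions. Recall that a birational map of surfaces, or of pairs, is \emph{crepant} if the log canonical divisors have the same pull-back to a common resolution. Each crepant class contains a unique \emph{maximal} log Enriques surface, and the other members are its contractions (Lemma \ref{dict}). Secondly, the fixed locus of an automorphism changes when a singular point of $Z$ is smoothed. So a list of automorphisms keeps apart surfaces which lie in one $\Q$-Gorenstein family in the sense of \cite{KSB}. This suggests two questions.

\begin{question}
Is there one construction which gives all rational log Enriques surfaces of K3 type, up to crepant maps?
\end{question}

\begin{question}
K3 surfaces form one deformation class, and so do Enriques surfaces. How many classes do log Enriques surfaces form under crepant maps and $\Q$-Gorenstein deformations?
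\end{question}

Question 2 is the analogue for klt surfaces of Reid's question on the connectedness of the web of Calabi--Yau threefolds. We answer both questions.

Let $X\to\PP^1$ be a relatively minimal rational elliptic surface, possibly without a section. Let $\Phi_0,\Phi_\infty$ be two scheme-theoretic fibres. Suppose that $\Phi_0$ has multiplicity $m\ge1$ and that no other fibre is multiple. If the two fibres have the Kodaira types shown in a row of Table 1, put
\begin{equation}\label{boundary}
B=\Bigl(\frac1m-\frac cI\Bigr)\Phi_0+\frac cI\,\Phi_\infty .
\end{equation}
In the table, $\rM$ stands for ${}_m\rI_n$ with $m\mid I$ and $n\ge1$, or for ${}_I\rI_0$.

\begin{table}[ht]
\[
\begin{array}[t]{c|c|l|l}
I&c&\Phi_0&\Phi_\infty\\\hline
2&1&\rM,\rII,\rIII,\rIV&\rI_{n\ge1},\rII,\rIII,\rIV\\
3&1&\rM,\rII,\rIII&\rIV,\ \rI^*_{n\ge0}\\
4&1&\rM,\rII&\rI^*_{n\ge1},\ \rIV^*\\
5&1&\rM,\rII&\rIV^*,\ \rIII^*\\
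5&2&\rIII,\rIV&\rI^*_{n\ge0}\\
6&1&\rM&\rIII^*\\
7&1&\rM&\rIII^*,\ \rII^*\\
7&2&\rII,\rIII&\rIV^*\\
7&3&\rIV&\rI^*_{n\ge0}\\
8&1&\rM&\rII^*\\
8&3&\rIV&\rI^*_{n\ge1}
\end{array}
\qquad
\begin{array}[t]{c|c|l|l}
I&c&\Phi_0&\Phi_\infty\\\hline
9&1&\rM&\rII^*\\
9&2&\rII&\rIII^*\\
10&1&\rM&\rII^*\\
10&3&\rIII&\rIV^*\\
11&1&\rM&\rII^*\\
11&2&\rII&\rIII^*\\
11&3&\rIII&\rIV^*\\
13&3&\rII&\rIII^*\\
13&4&\rIII&\rIV^*\\
14&3&\rII&\rIII^*\\
17&5&\rIII&\rIV^*\\
19&4&\rII&\rIII^*
\end{array}
\]
\caption{}
\end{table}

Set $\cI=\{2,3,\dots,11,13,14,17,19\}$ and $d_I=\lfloor22/I\rfloor-1$.

\begin{mainthm}\

\textup{(1) [Restriction]} Every rational log Enriques surface of K3 type and index $I$ is crepant birational to a pair $(X,B)$ of Table 1 with the same $I$. In particular $I\in\cI$.

\textup{(2) [Existence]} Every pair $(X,B)$ of Table 1 is crepant birational to a log Enriques surface of K3 type and index $I$. Every row of the table occurs.

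\textup{(3) [Uniqueness]} For each $I\in\cI$ there are a connected Hermitian symmetric domain $D_I$ of dimension $d_I$, which is a ball if $I\ge3$, an arithmetic group $\Gamma_I$, and a surjection
\[
D_I/\Gamma_I\longrightarrow\{\text{log Enriques surfaces of K3 type and index }I\}/\text{crepant maps}.
\]
It has finite fibres and is injective on a dense open subset. Any two log Enriques surfaces of K3 type and index $I$ have crepant models which are $\Q$-Gorenstein deformation equivalent.
\end{mainthm}

\begin{corI}
Up to crepant birational maps and $\Q$-Gorenstein deformations there are exactly seventeen log Enriques surfaces. Fifteen are of K3 type, one for each index in $\{1\}\cup\cI$. Two are of abelian type, with indices $3$ and $5$.
\end{corI}

We also determine the singularities. In \S2 we define explicit collections $\cB_I$ and $\cT_r$ of cyclic quotient singularities.

\begin{propI}[cf. Propositions \ref{basket} and \ref{sixtytwo}]
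The singularities of a maximal log Enriques surface of K3 type and index $I\ge2$ form a collection $\cB_I+\sum_{1<r\mid I}t_r\cT_r$ with $t_r\ge0$ and $\sum t_r\le d_I$. Exactly $62$ collections occur.
\end{propI}

The indices and these collections could in principle be extracted from the tables of \cite{BH}, which we do not use. The main new results are the normal form in (1) and the irreducibility in (3). For $I=11$ the normal form is due to Oguiso and Zhang \cite{OZ3}, and their construction is the model for ours. For $I=2$, part (3) recovers the familiar description of Coble surfaces as degenerate Enriques surfaces.

In \S1 we show that Table 1 describes exactly those rational surfaces whose K3 cover has an elliptic fibration with the Galois group acting faithfully on the base. In \S2 we find the indices and singularities. As in \cite[Proposition 2.12]{OZ1}, we use the Lefschetz formulas; here the holomorphic one becomes a linear relation between cotangents. In \S3 we show that every surface is, up to a crepant map, a limit of surfaces without certain smoothable chains of curves. The main difficulty is the existence of the elliptic fibration, which is proved in \S4. We complete the classification in \S5.

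\section*{Notation}

We write $\zeta_n=\exp(2\pi i/n)$, and $\varphi$ for Euler's function. A \emph{pair of order $I\ge2$} is a projective K3 surface $S$ with an automorphism $g$ of order $I$ such that $g^*\omega_S=\zeta_I\omega_S$, where $\omega_S$ is a nonzero holomorphic $2$-form. We put $G=\langle g\rangle$.

For a curve $C\subset S$, we denote its stabilizer by $G_C$ and its orbit by $GC$. Its \emph{inertia group} is the subgroup fixing it pointwise. We denote by $F=F(S,g)$ the union of the curves with nontrivial inertia group. These curves are smooth.

The group $W(S)$ is generated by the reflections in the \emph{roots}, that is, the $(-2)$-classes of $\NS(S)$. Each $W(S)$-orbit of integral classes in the closed positive cone contains exactly one nef class. By the Torelli theorem, a Hodge isometry preserving the positive cone is uniquely of the form $wf^*$ with $w\in W(S)$ and $f\in\operatorname{Aut}S$. For these facts and the surjectivity of the period map, see \cite[Chapter VIII]{BHPV}. A negative definite set of curves on $S$ is a union of ADE configurations.

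\section{Construction of log Enriques surfaces from rational elliptic surfaces}

We first translate the problem to K3 surfaces. We then construct the surfaces of Table 1, which proves the Main Theorem (2).

\begin{defn}
A pair $(S,g)$ is \emph{admissible} if $F$ is empty or negative definite. If $\Delta\supset F$ is a $G$-stable negative definite set of curves, let $S_\Delta$ be the contraction of $\Delta$ and put $Z_\Delta=S_\Delta/G$. We call $Z_F$ the \emph{maximal} log Enriques surface of $(S,g)$.
\end{defn}

\begin{lemma}\label{dict}
Crepant classes of log Enriques surfaces of K3 type and index $I\ge2$ correspond bijectively to isomorphism classes of admissible pairs of order $I$. The members of the class of $(S,g)$ are the surfaces $Z_\Delta$.
\end{lemma}

\begin{proof}
The group $G$ acts on $S_\Delta$ freely in codimension one. Hence $Z_\Delta$ is a log Enriques surface of index $I$ with canonical cover $S_\Delta$. Conversely, let $S$ be the minimal resolution of the canonical cover of $Z$, with exceptional set $\Delta$. Then $F\subset\Delta$ and $Z=Z_\Delta$.

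A birational map is crepant exactly when it matches the trivializing pluricanonical forms up to a scalar. It then lifts to an equivariant birational map of the K3 surfaces, which is an isomorphism.
\end{proof}

\begin{lemma}\label{local}
Let $(S,g)$ be any pair.
\begin{enumerate}
\item Let $C'$ be a curve of $F$. Let $C\ne C'$ be a $(-2)$-curve which is stable under the inertia group of $C'$, and let $x\in C\cap C'$. Then $G_C$ acts nontrivially on $C$, fixes $x$, and is contained in $G_{C'}$.
\item $F$ has normal crossings. Two $(-2)$-curves of $F$ which meet have the same stabilizer and different inertia groups. A $(-2)$-curve of $F$ meets the rest of $F$ in at most two points.
\item Suppose that $(S,g)$ is admissible, and let $A$ be a chain of $G$-stable $(-2)$-curves. Then the connected component of $A\cup F$ containing $A$ is a chain or a cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
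Near $x$, the inertia group of $C'$ acts by $(u,v)\mapsto(u,\lambda v)$, with $C'=\{v=0\}$. Any other smooth stable curve through $x$ is tangent to the $v$-axis, and the inertia group acts faithfully on it. All nontrivial elements of a finite cyclic subgroup of $\operatorname{Aut}\PP^1$ have the same two fixed points, so $G_C$ fixes $x$. Since $G$ is abelian, the stabilizer of $x$ preserves each curve of $F$ through $x$. This gives (1) and (2).

In (3), the same remarks show that the component has normal crossings, that its curves are $G$-stable, and that its nodes are $g$-fixed. So a curve which is not $g$-fixed carries at most two nodes. A $g$-fixed curve meets no other curve of $F$. If it is not in $A$, it can meet $A$ only at the outer fixed points of the two ends of $A$.
\end{proof}

Let $X\to\PP^1$ be a relatively minimal rational elliptic surface, with coordinate $s$ on the base and fibres $\Phi_0,\Phi_\infty$ over $s=0,\infty$. Assume that $\Phi_0$ has multiplicity $m\mid I$ and that no other fibre is multiple. Let $S$ be the relatively minimal model of the base change $s=t^I$. It has no multiple fibres. Let $S_0,S_\infty$ be its fibres over $0,\infty$, and let $G$ be the Galois group. Put
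\[
v(\Phi)=0,2,3,4,6,8,9,10\quad\text{for $\Phi$ of type }\ {}_m\rI_n,\rII,\rIII,\rIV,\rI_n^*,\rIV^*,\rIII^*,\rII^*,
\]
and set $c_i=1+\lfloor I\,v(\Phi_i)/12\rfloor$ for $i=0,\infty$. Recall that $v(S_i)\equiv I\,v(\Phi_i)\pmod{12}$, and that base change multiplies the order of a pole of the $j$-function by $I$.

\begin{lemma}\label{form}
$S$ is a K3 surface if and only if $c_0+c_\infty=I$. In that case the transformation $t\mapsto\eta t$ multiplies $\omega_S$ by $\eta^{c_0}$. The form $\omega_S^{\otimes I}$ descends to $X$ with divisor $-IB$, where $B$ is given by \eqref{boundary} with $c=c_0$.
\end{lemma}

\begin{proof}
Let $\delta=dx/y$ for a minimal Weierstrass equation of the Jacobian of $X$ over $\C[s]$. The corresponding generator at $\infty$ is $s\delta$. After the base change, the equation becomes minimal at $t=0$ on dividing $x,y$ by $t^{2k},t^{3k}$, where $k=c_0-1$. So $t^{c_0}\frac{dt}{t}\wedge\delta$ generates $K_S$ over the affine $t$-line. In the same way, $t^{-c_\infty}\frac{dt}{t}\wedge s\delta$ generates $K_S$ near $S_\infty$. Thus $K_S$ is trivial exactly when $c_0=I-c_\infty$.

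In that case $v(\Phi_0)+v(\Phi_\infty)<12$. So $X$ has a third singular fibre or its $j$-function has a pole. Hence $S$ has a singular fibre and is a K3 surface. The last assertion follows from the canonical bundle formula $\operatorname{div}_X(ds\wedge\delta)=(1-\frac1m)\Phi_0-\Phi_\infty$.
\end{proof}

We recall how $G$ acts on the fibre $S_i$.

\smallskip
(a) Let $\Phi_i$ be of type ${}_m\rI_n$ and put $r=I/m$. If $n=0$, then $G$ acts on $S_i$ by translations, with kernel of order $r$. If $n\ge1$, then $S_i$ is a cycle of curves $C_j$, $j\in\Z/nI$, which $G$ rotates. The curve $C_j$ has stabilizer of order $r$ and inertia group of order $\gcd(j,r)$. Indeed, the base change of degree $m$ is \'etale over $X$, and the remaining one is $uv=t^r$ at each node.

(b) Let $\Phi_i$ be of type $\rI_n^*$ with $n\ge1$, and let $I$ be even. Then $S_i$ is again a cycle of length $nI$. We have $g(C_j)=C_{-j}$, and $\langle g^2\rangle$ acts as in (a) with $r=I/2$.

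(c) Let $\Phi_i$ be additive. A local section of $X$ singles out a $G$-stable \emph{identity component} of $S_i$. The transformation $t\mapsto\eta t$ acts on its tangent line at the origin by $\eta^{\pm(c_i-1)}$. If $\Phi_i$ is of type $\rIV$ or $\rIV^*$ and $S_i$ is of type $\rIV^*$, then all components of $S_i$ are $G$-stable. This is because the three local $3$-torsion sections of $X$ meet the three simple components.

\begin{lemma}\label{whole}
Assume that $c_0+c_\infty=I$ and $\gcd(c_0,I)=1$. Then $S_i\subset F$ if and only if $S_i$ is smooth, $\Phi_i$ is not of type ${}_I\rI_0$, and $(I,\Phi_i)\ne(3,\rIV)$.
\end{lemma}

\begin{proof}
By Lemma \ref{local}(2), a singular fibre contained in $F$ is a cycle, so we are in case (a) or (b). In case (b) we have $I\ge4$, since $I=2$ would give $c_i=2$. In both cases $C_1$ is not in $F$, a contradiction.

Suppose that $S_i$ is smooth. If $\Phi_i$ is not additive, use (a). Otherwise $I\,v(\Phi_i)=12(c_i-1)$, and by (c) the action on $S_i$ is faithful exactly when $\gcd(c_i-1,I)=1$. In that case $I$ divides $12$, and $I$ is odd because it is also prime to $c_i$. Hence $I=3$, $c_i=2$ and $v(\Phi_i)=4$.
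\end{proof}

\begin{defn}
A \emph{faithful fibration} on a pair $(S,g)$ is a $G$-stable elliptic fibration such that $G$ acts faithfully on the base. Note that $F$ then lies in the two $G$-stable fibres.
\end{defn}

\begin{prop}\label{table}
Let $I\in\cI$. For each pair $(X,B)$ of Table 1, the base change $s=t^I$ gives an admissible pair with a faithful fibration, and $Z_F$ is crepant birational to $(X,B)$. Every admissible pair of order $I$ with a faithful fibration and with $Z_F$ rational arises in this way.
\end{prop}

\begin{proof}
Given such a pair, let $X$ be the relatively minimal model of $S/G\to\PP^1/G$. Being rational, $X$ has at most one multiple fibre. Since $S$ has none, that fibre lies over a branch point and its multiplicity divides $I$. So we are in the situation above, and we may assume $c_0\le c_\infty$.

A set of fibre components is negative definite unless it contains a whole fibre. By Lemmas \ref{form} and \ref{whole}, we therefore get an admissible pair exactly when the following hold:
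\begin{enumerate}
\item[(i)] $c_0+c_\infty=I$ and $\gcd(c_0,I)=1$;
\item[(ii)] each $S_i$ is singular, unless $\Phi_i$ is of type ${}_I\rI_0$ or $(I,\Phi_i)=(3,\rIV)$.
\end{enumerate}
Table 1 is the list of solutions, found by evaluating $c$ at the eight values of $v$. For example, for $I=9$ the values are $1,2,3,4,5,7,7,8$. Condition (i) leaves $(\rM,\rII^*)$, $(\rII,\rIV^*)$, $(\rII,\rIII^*)$ and $(\rIV,\rI_n^*)$, and (ii) removes the second and the fourth.
\end{proof}

By Persson's list \cite{P}, each row of Table 1 contains a pair of fibre types which occurs on a rational elliptic surface with a section. A logarithmic transformation turns a fibre $\rI_n$ into ${}_m\rI_n$ and keeps the surface rational. Moreover, every rational elliptic surface with a fibre ${}_m\rI_0$ is obtained in this way from its Jacobian and a point of order $m$ on the corresponding fibre \cite[Chapter V]{CD}. This proves the Main Theorem (2).

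\begin{defn}\label{std}
For $3\le I\le11$, the \emph{standard type} of $\Phi_\infty$ is
\[
\rIV\ (I=3),\qquad \rI_1^*\ (I=4),\qquad\rIV^*\ (I=5),\qquad\rIII^*\ (I=6,7),\qquad\rII^*\ (8\le I\le11).
\]
The pair $(S,g)$ is \emph{standard} if $\Phi_0$ is of type ${}_I\rI_0$, $\Phi_\infty$ is of standard type, and all other fibres are irreducible. For $I=2$, the standard pairs are the K3 covers of Enriques surfaces. For $I\ge13$, they are all the pairs given by Table 1.
\end{defn}

\section{Indices and singularities of a maximal log Enriques surface}

In this section $(S,g)$ is an admissible pair of order $I$ and $Z=Z_F$. We let $\mu$ be the multiplicity of the eigenvalue $\zeta_I$ of $g^*$ on $H^2(S,\C)$.

For integers $k<l$ prime to $r\ge2$, let $[k,l]_r$ be the toric singularity given by the cone on $(k,r),(l,r)\in\Z^2$. Every cyclic quotient singularity of local index $r$ has this form, and
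\[
[k,l]_r=[k+r,l+r]_r=[-l,-k]_r .
\]
Its index one cover is the $A_{l-k-1}$ point given by the sublattice $\Z\oplus r\Z$. On the minimal resolution of that cover, the curve of the ray $(j,r)$ has inertia group of order $\gcd(j,r)$.

We call $[k,l]_r$ a \emph{gap} if no integer strictly between $k$ and $l$ is prime to $r$. Let $\cT_r$ be the formal sum of the $\varphi(r)$ gaps into which $[-1,r-1]_r$ is divided, and put $\cT_1=0$. The singularity $[-1,r-1]_r$ is $\Q$-Gorenstein smoothable \cite{KSB}. This way of cutting cones comes from the study of orbifold del Pezzo surfaces \cite{AK,Wo}. The \emph{basket} of $Z$ is the formal sum of its singular points.

Our goal is the following.

\begin{prop}\label{basket}
We have $I\in\cI$. The basket of $Z$ is $\cB_I+\sum_{1<r\mid I}t_r\cT_r$ with integers $t_r\ge0$, and $\mu=\mu_I-\sum t_r$, where $\cB_I$ and $\mu_I$ are given in Table 2. In particular $\sum t_r\le d_I$.
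\end{prop}

\begin{table}[ht]
\[
\begin{array}{c|l|c}
I&\cB_I&\mu_I\\\hline
2&\emptyset&12\\
3&3[1,2]_3&7\\
4&2[1,3]_4&5\\
5&3[1,2]_5+[2,3]_5&4\\
6&[1,5]_6+[1,2]_3&3\\
7&2[1,2]_7+[2,3]_7&3\\
8&[1,3]_8+[3,5]_8+[1,3]_4&2\\
9&[1,2]_9+[2,4]_9+[1,2]_3&2\\
10&[1,3]_{10}+[1,2]_5&2\\
11&[1,2]_{11}+[4,5]_{11}&2\\
13&[-1,1]_{13}+3[1,2]_{13}+3[2,3]_{13}+2[3,4]_{13}+[4,5]_{13}&1\\
14&[3,5]_{14}+[5,9]_{14}+[1,2]_7+[2,3]_7&1\\
17&[5,6]_{17}+2[6,7]_{17}+3[7,8]_{17}+[8,9]_{17}&1\\
19&[4,5]_{19}+2[5,6]_{19}+[6,7]_{19}+[7,8]_{19}&1
\end{array}
\]
\caption{}
\end{table}

\begin{lemma}\label{gaps}
Each singular point $P$ of $Z$ is a gap $[k,l]_r$ with $r\mid I$, and it has $I/r$ preimages in $S_F$.
\end{lemma}

\begin{proof}
Let $Q\in S_F$ lie over $P$, with stabilizer $H$ of order $r$. Then $r>1$, and $(S_F,Q)\to(Z,P)$ is the index one cover. If $Q$ is smooth, then $P$ is cyclic.

Otherwise, Lemma \ref{local}(2) shows that the curves over $Q$ form a chain and have a common stabilizer. An element reversing a chain of length at least $2$ would either preserve the middle curve but not its neighbours, or exchange two adjacent curves. Both are excluded by the same lemma. So $H$ preserves each curve. The image of the chain in $S/G$ is then a chain of rational curves, along which $S/G$ is singular only at the nodes and the two ends, and is toric there. Thus $P$ is resolved by a chain of rational curves, and so it is cyclic.

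Write $P=[k,l]_r$. For $k<j<l$ the curve of the ray $(j,r)$ lies in $F$. Hence $\gcd(j,r)>1$.
\end{proof}

\begin{lemma}\label{lef}
Summing over the basket of $Z$, we have
\begin{equation}\label{euler}
\sum_{[k,l]_r}\frac Ir\,(l-k)=24-I\mu,
\end{equation}
and, for each divisor $d\ge3$ of $I$,
\begin{equation}\label{cot}
\sum_{[k,l]_r,\ d\mid r}\frac Ir\Bigl(\cot\frac{\pi k}{d}-\cot\frac{\pi l}{d}\Bigr)=4\sin\frac{2\pi}{d}.
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{euler} is the Euler number of the preimage $E\subset S$ of $\operatorname{Sing}Z$. The cohomology of $E$ is a sum of permutation representations with nontrivial stabilizers, so it contains no faithful character of $G$. The action on $S\setminus E$ is free, so the virtual representation $H^*_c(S\setminus E)$ is a multiple of the regular one. The multiple must be $\mu$. This proves \eqref{euler}.

Put $\xi=\zeta_d$ and $u_j=1/(1-\xi^j)$. We apply the holomorphic Lefschetz formula \cite{AS} to $g^{I/d}$, whose Lefschetz number is $1+\xi^{-1}$. Its fixed points lie over the gaps with $d\mid r$. At the point between the rays $(j,r)$ and $(j+1,r)$ the eigenvalues are $\xi^{j+1}$ and $\xi^{-j}$. If this fixed point is isolated, it contributes
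\[
\frac1{(1-\xi^{j+1})(1-\xi^{-j})}=\frac{u_{j+1}-u_j}{1-\xi}.
\]
If $d\mid j$, the $(-2)$-curve of the ray $(j,r)$ is fixed and contributes
\[
\frac{1+\xi}{(1-\xi)^2}=\frac{u_{j+1}-u_{j-1}}{1-\xi}.
\]
So each preimage of $[k,l]_r$ contributes $(u_l-u_k)/(1-\xi)$. Now use $u_j=\frac12+\frac i2\cot(\pi j/d)$ and $(1-\xi)(1+\xi^{-1})=-2i\sin(2\pi/d)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{basket}]
Fix $d\ge3$ and write $\kappa_k=\cot(\pi k/d)$. By the theorem of Chowla and Okada \cite{Ok}, the numbers $\kappa_k$ with $0<k<d/2$ and $\gcd(k,d)=1$ are linearly independent over $\Q$. In terms of them, $4\sin(2\pi/d)$ is as follows.
\[
\begin{array}{r|l@{\qquad}r|l}
d&4\sin(2\pi/d)&d&4\sin(2\pi/d)\\\hline
3&6\kappa_1&13&\kappa_1-\kappa_3-\kappa_4-\kappa_5\\
4&4\kappa_1&14&\kappa_3+\kappa_5\\
5&3\kappa_1-\kappa_2&15&(\kappa_1-\kappa_2+\kappa_4-\kappa_7)/2\\
6&2\kappa_1&16&(\kappa_1-\kappa_3-\kappa_5+\kappa_7)/2\\
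7&2\kappa_1-\kappa_2-\kappa_3&17&\kappa_5+\kappa_6+\kappa_7-\kappa_8\\
8&\kappa_1+\kappa_3&18&(\kappa_1-\kappa_5-2\kappa_7)/3\\
9&\kappa_1-\kappa_4&19&\kappa_4+\kappa_5-\kappa_6-\kappa_8\\
10&\kappa_1-\kappa_3&20&(\kappa_3+\kappa_7)/2\\
11&\kappa_1-\kappa_2+\kappa_4-\kappa_5&21&(\kappa_1+\kappa_2-3\kappa_4-\kappa_5+\kappa_8-\kappa_{10})/4\\
12&(\kappa_1+\kappa_5)/2&22&(\kappa_1-2\kappa_3+\kappa_5-\kappa_7+\kappa_9)/3
\end{array}
\]
These identities can be checked by substituting $d\kappa_k=\sum_{a=1}^{d-1}(d-2a)\sin(2\pi ka/d)$ and reducing modulo the $d$-th cyclotomic polynomial.

\smallskip
\emph{Step 1. $I\in\cI$.} Let $I\ge3$. By \eqref{cot} the basket is not empty, so \eqref{euler} gives $I\le23$. The value $23$ is impossible, since $\varphi(23)=22$ and $G$ fixes an ample class. For $d=I$, the left side of \eqref{cot} is an integral combination of the $\kappa_k$. This excludes $I=12,15,16,18,20,21,22$.

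\smallskip
\emph{Step 2. Let $r\ge3$ and $d=r$. An integral combination of gaps of index $r$ with $\sum(\kappa_k-\kappa_l)=0$ is an integral multiple of $\cT_r$.} Let $1=k_1<\dots<k_n$ be the integers prime to $r$ in $(0,r/2)$. The distinct gaps are $[-1,1]_r$, the $[k_i,k_{i+1}]_r$, and $[k_n,r-k_n]_r$. They contribute $-2\kappa_{k_1}$, $\kappa_{k_i}-\kappa_{k_{i+1}}$ and $2\kappa_{k_n}$. By linear independence, the coefficients are proportional to $(1,2,\dots,2,1)$. These are the coefficients of $\cT_r$.

\smallskip
\emph{Step 3. Conclusion.} The identities above show that $\cB_I$ satisfies all the equations \eqref{cot}. The sum $\cT_r$ contributes $0$ to each of them. Apply Step 2 to the difference between the basket and $\cB_I$, taking the divisors $r$ of $I$ in decreasing order. The only gap of index $2$ is $\cT_2$. So the difference is $\sum t_r\cT_r$ with $t_r\in\Z$.

For each $r$, some gap of index $r$ is missing from $\cB_I$. Hence $t_r\ge0$. In \eqref{euler}, $\cB_I$ contributes $24-I\mu_I$ and each $\cT_r$ contributes $I$, which gives the formula for $\mu$. Finally $\mu\ge1$, and $\mu\ge2$ if $I=2$.
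\end{proof}

\begin{lemma}\label{stdbasket}
Let $3\le I\le11$. If $\Phi_0$ is of type ${}_m\rI_n$ as in Table 1 and $\Phi_\infty$ is of standard type, then the basket is $\cB_I+n\cT_{I/m}$. For every $I\in\cI$, a standard pair has basket $\cB_I$.
\end{lemma}

\begin{proof}
We count the multiplicity of $\zeta_I$ in the virtual representation $H^*(S)$. The free part $S\setminus(S_0\cup S_\infty)$ contributes $12-n-\chi_{\rm top}(\Phi_\infty)$. Negative contributions of the two fibres can come only from $H^1$. The action on $H^1(S_0)$ is trivial. The space $H^1(S_\infty)$ contains $\zeta_I$ once if $I=3$, and not at all otherwise. Hence $\mu\ge\mu_I-n$, that is, $\sum t_r\le n$.

If $m<I$, then by (a) the fibre $S_0$ contributes $n\cT_{I/m}$ to the basket, so $t_{I/m}\ge n$. If $m=I$, then $H^2(S_0)$ adds $n$ to the count, so $\mu\ge\mu_I$. This proves the first assertion. The second follows, being clear for $I=2$ and when $d_I=0$.
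\end{proof}

\section{Periods and smoothings}

When a K3 surface with an automorphism acquires Du Val points, the action on the cohomology of the resolution changes by an element of the Weyl group; see \cite{DK,Ma}. We use this in both directions. The goal of this section is Proposition \ref{generize}.

Let $\Lambda$ be the K3 lattice. Let $\rho$ be an isometry with $\rho^I=1$ which fixes a class $h\in\Lambda$ with $h^2>0$. Let $V_\rho\subset\Lambda_\C$ be its $\zeta_I$-eigenspace, and suppose that
\[
D_\rho=\{\omega\in\PP(V_\rho)\mid\omega^2=0,\ \omega\cdot\overline\omega>0\}
\]
is not empty. For $I\ge3$ this is a ball of dimension $\dim V_\rho-1$. For $I=2$ it has two components, of dimension $\dim V_\rho-2$, and $D_\rho$ will mean the one containing the period under discussion.

For $\omega\in D_\rho$, let $S_\omega$ be a marked K3 surface with period $\omega$ and with $h$ in the positive cone. Write $\rho=wg_\omega^*$ with $w\in W(S_\omega)$. Then $(S_\omega,g_\omega)$ is a pair of order $I$, and up to isomorphism it depends only on $\rho$ and $\omega$. The nef class in $W(S_\omega)h$ is $g_\omega$-invariant. Let $\overline S_\omega$ be the contraction of the curves orthogonal to it. We say that $h$ is \emph{good at $\omega$} if $\langle g_\omega\rangle$ acts on $\overline S_\omega$ freely in codimension one. In that case $(S_\omega,g_\omega)$ is admissible.

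\begin{lemma}\label{good}
If $h$ is good at one point of $D_\rho$, then it is good at every point. Locally on $D_\rho$, the log Enriques surfaces $\overline S_\omega/\langle g_\omega\rangle$ are then the fibres of a $\Q$-Gorenstein family.
\end{lemma}

\begin{proof}
Fix $\omega_0\in D_\rho$, choose the marking so that $h$ is nef, and put $g=g_{\omega_0}$. Then $g^*h=h$. Hence $\rho\in W_0g^*$, where $W_0$ is the finite Weyl group of the roots orthogonal to $h$ and $\omega_0$.

Let $\mathcal S\to U$ be the Kuranishi family of $(S_{\omega_0},h)$. Here $U$ is a neighbourhood of $\omega_0$ in the period domain of $h^\perp$, which we take to be stable under the finite group $\langle W_0,g^*\rangle$. Let $\overline{\mathcal S}\to U$ be the contraction defined by $h$. By universality, $g$ extends to an automorphism of $\mathcal S$ and of $\overline{\mathcal S}$.

By the theory of simultaneous resolution \cite{BW,BR}, the family $\overline{\mathcal S}$ is pulled back from $U/W_0$, and a simple reflection acts on $\mathcal S$ as the flop of the corresponding curve. So $W_0$ also acts on $\overline{\mathcal S}\to U$. The isomorphisms of fibres given by $w\in W_0$ induce $w$ on the cohomology of their minimal resolutions, up to the Weyl group of the fibre.

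Composing the two actions, we get an automorphism of $\overline{\mathcal S}$ which preserves each fibre over $U\cap D_\rho$. It acts there by an element of $W(S_\omega)\rho$, so it is $g_\omega$. Thus $\Z/I$ acts fibrewise on a proper flat family with fibres $\overline S_\omega$.

Consider the set of $\omega$ for which a given element fixes a curve. It is closed, by semicontinuity of the dimension of the fixed locus. It is also open, because a fixed curve contains a smooth point of its fibre, and there the action can be linearized over the base. Since $D_\rho$ is connected, the first assertion follows. The quotient by $\Z/I$ is the required family.
\end{proof}

Let $(S',g')$ be an admissible pair. We call the pairs $(S_\omega,g_\omega)$ with $\omega\in D_{g'^*}$ the \emph{specializations} of $(S',g')$. The pull-back $h$ of an ample class on its maximal log Enriques surface is good at the period of $S'$. So all specializations are admissible.

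\begin{lemma}\label{spec}
If an admissible pair has a faithful fibration, then so do all its specializations.
\end{lemma}

\begin{proof}
Let $e$ be the class of a fibre, let $h$ be as above, and put $h_x=h+xe$. For integers $x\ge0$ the class $h_x$ is nef and orthogonal to $F$. By Lemma \ref{good} it is good at every $\omega$.

Let $\alpha$ be a root of $S_\omega$ with $\alpha\cdot e\neq0$ and $\alpha\cdot h_x=0$ for some real $x\ge0$. Its projection to the hyperbolic plane spanned by $h$ and $e$ has square $-(\alpha\cdot e)^2h_x^2/(h\cdot e)^2$. This is at least $-2$, so $x$ is bounded. Therefore a single $w\in W(S_\omega)$ makes $wh_x$ nef for all large $x$. Then $we$ is nef, isotropic, $g_\omega$-invariant and orthogonal to $F(S_\omega,g_\omega)$. We conclude by the next lemma.
\end{proof}

\begin{lemma}\label{crit}
Let $e\ne0$ be a nef, isotropic, $G$-invariant class on a pair $(S,g)$. Suppose that $e$ is orthogonal to all curves fixed by elements of order $2$ or $3$. Then $e$ defines a faithful fibration.
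\end{lemma}

\begin{proof}
The class $e$ defines a $G$-stable elliptic fibration. Suppose that an element of prime order acts trivially on the base. Then it acts nontrivially on the differential of a general fibre. So it has order $2$ or $3$, and it fixes a horizontal curve, a contradiction.
\end{proof}

\begin{defn}
Let $(S,g)$ be admissible. It is \emph{generic} if $\NS(S)$ is orthogonal to $V_{g^*}$. A \emph{T-chain} on it is a chain $A$ of $r-1$ smooth rational curves, where $1<r\mid I$, such that
\begin{enumerate}
\item each curve of $A$ has stabilizer of order $r$;
\item the $I/r$ translates of $A$ are disjoint;
\item $F\cup GA$ is negative definite.
\end{enumerate}
\end{defn}

\begin{prop}\label{generize}
Every admissible pair $(S,g)$ is a specialization of a generic admissible pair without T-chains.
\end{prop}

\begin{proof}
Mark $S$, and let $\omega$ be its period. Consider the isometries $\rho\in W(S)g^*$ with $\rho^I=1$ which fix a class that is good at $\omega$. The isometry $g^*$ is one of them. Choose $\rho$ with $\dim V_\rho$ maximal.

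Let $\omega'\in D_\rho$ be very general, and put $(S',g')=(S_{\omega'},g_{\omega'})$. This pair is admissible by Lemma \ref{good}. We have $\NS(S')=\Lambda\cap V_\rho^\perp\subset\NS(S)$. Hence $W(S')$ is contained in $W(S)$ and acts trivially on $V_\rho$.

Suppose that $\rho'\in W(S')g'^*$ satisfies $\rho'^I=1$ and fixes a class that is good at $\omega'$. Then $\rho'\in W(S)g^*$ and $D_\rho\subset D_{\rho'}$. By Lemma \ref{good}, the class is good at $\omega$ too. So $V_{\rho'}=V_\rho$, by maximality. Taking $\rho'=g'^*$, we see that $(S',g')$ is generic and that $(S,g)$ is one of its specializations.

Suppose that $(S',g')$ has a T-chain $A$. Let $w$ be a Coxeter element of $A$, and put $\rho'=wg'^*$. On the span of each translate of $A$, the power $\rho'^{I/r}$ acts as a Coxeter element of $A_{r-1}$. So the eigenvalues of $\rho'$ on the span of $GA$ are the $I$-th roots of unity $\lambda$ with $\lambda^{I/r}\ne1$. They include $\zeta_I$, which is not an eigenvalue of $g'^*$ on this span. On the orthogonal complement we have $\rho'=g'^*$.

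Thus $\rho'^I=1$ and $\dim V_{\rho'}=\dim V_\rho+1$. The pull-back of an ample class on $Z_{F\cup GA}$ is fixed by $\rho'$ and is good at $\omega'$. This is a contradiction.
\end{proof}

\section{Elliptic fibrations on the canonical cover}

In this section we prove the following. Together with Propositions \ref{table} and \ref{basket}, it gives the Main Theorem (1).

\begin{prop}\label{exist}
Every admissible pair has a faithful fibration.
\end{prop}

We first find an invariant isotropic class orthogonal to $F$. We then make it nef. The second step needs care, because reflections need not preserve $F^\perp$.

For $Z=Z_F$ let $N(Z)=\NS(Z)_\Q$, a quadratic space over $\Q$. Pull-back identifies it with $\NS(S)_\Q^G\cap F^\perp$, multiplying the form by $I$. Let $L_r$ be the quadratic space spanned by the $\varphi(r)-1$ exceptional curves of the toric modification which divides $[-1,r-1]_r$ into gaps.

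\begin{lemma}\label{witt}
Let $Z$ have basket $\cB_I+\sum t_r\cT_r$, and let $Z_{\rm st}$ be the maximal log Enriques surface of a standard pair of order $I$. Then
\[
N(Z)\simeq N(Z_{\rm st})\oplus\bigoplus_rL_r^{\oplus t_r}.
\]
In particular $N(Z)$ contains a nonzero isotropic vector.
\end{lemma}

\begin{proof}
By the proof of \eqref{euler}, the smooth locus of $Z$ has Euler number $\mu$. So $\dim N(Z)=\mu+\#\operatorname{Sing}Z-2$. By Proposition \ref{basket} and Lemma \ref{stdbasket}, the two sides have the same dimension. Both are hyperbolic, so they have the same signature. It is therefore enough to compare their classes in the Witt group of $\Q$ modulo the subgroup generated by $\langle1\rangle$. In this quotient every unimodular lattice has class $0$.

For a singular point $P$, let $R_P$ be the span of the exceptional curves on its minimal resolution. The N\'eron--Severi lattice of the minimal resolution of $Z$ is unimodular, so $[N(Z)]=-\sum_P[R_P]$. The same holds for $Z_{\rm st}$.

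The space $L_r\oplus\bigoplus_{P\in\cT_r}R_P$ is spanned by the exceptional curves of a resolution of $[-1,r-1]_r$. The lattice of these curves has cyclic discriminant group of order $r^2$. Its subgroup of order $r$ is isotropic, so the lattice has a unimodular overlattice. Hence $[L_r]=-\sum_{P\in\cT_r}[R_P]$, and the isometry follows.

Finally, $N(Z_{\rm st})$ contains the fibre class of an elliptic fibration.
\end{proof}

The next lemma uses longest elements in the way familiar from normalizers of parabolic subgroups \cite{Ho}.

\begin{lemma}\label{wall}
Let $\Delta$ be a $G$-stable negative definite set of curves. Let $e\in\NS(S)^G$ be a nonzero effective isotropic class orthogonal to $\Delta$, and let $C$ be a curve with $e\cdot C<0$. Then $\Delta^+=\Delta\cup GC$ is negative definite.

Let $w$ be the longest element of the Weyl group of $\Delta^+$, and let $\iota=-w$ be the opposition involution of its Dynkin diagram. Then $we$ is effective, isotropic, $G$-invariant and orthogonal to $\iota\Delta$. It has smaller degree than $e$ for any ample class.
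\end{lemma}

\begin{proof}
Add to $\sum_{C'\in GC}C'$ a nonnegative combination of the curves of $\Delta$, to get a $\Q$-divisor $E$ orthogonal to $\Delta$. Since $E$ is effective and $e\cdot E<0$, the Hodge index theorem gives $E^2<0$. So $E\cdot C'<0$ for all $C'\in GC$. After a small perturbation along $\Delta$, we get a positive combination of all curves of $\Delta^+$ which is negative on each of them. Thus $\Delta^+$ is negative definite.

The element $w$ commutes with $G$. The class $e$ has nonpositive intersection with each curve of $\Delta^+$, and negative intersection with $C$. Hence $e-we$ is a nonzero effective combination of these curves. The assertions follow.
\end{proof}

The involution $\iota$ preserves each connected component of $\Delta^+$. It reverses a chain and is trivial on $D_4$. In particular $\iota\Delta=\Delta$ if $C$ does not meet $\Delta$. As the degree decreases, repeated use of the lemma ends with a nef class.

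\begin{proof}[Proof of Proposition \ref{exist}]
By Proposition \ref{generize} and Lemma \ref{spec}, we may assume that $(S,g)$ has no T-chain. By Lemma \ref{witt}, there is a nonzero effective isotropic class $e\in\NS(S)^G$ orthogonal to $F$. The nef class $e'\in W(S)e$ is $G$-invariant, by uniqueness. If $I$ is prime to $6$, Lemma \ref{crit} applies to $e'$. Three cases remain.

\smallskip
\emph{Case 1. $I=2,4,8,10$ or $14$.} Let $\tau=g^{I/2}$, and let $\Delta=S^\tau$, a disjoint union of $(-2)$-curves. We apply Lemma \ref{wall} to the pair $(S,\tau)$.

Suppose that $C$ meets $\Delta$. Then $\tau(C)=C$, since otherwise three curves of $\Delta^+$ would pass through one point. So $C$ meets $\Delta$ in its two $\tau$-fixed points, and it is the middle curve of a component $A_3$ of $\Delta^+$. Thus $\iota\Delta=\Delta$ at every step. Hence $e'$ is orthogonal to $S^\tau$, and Lemma \ref{crit} applies.

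\smallskip
\emph{Case 2. $I=3$ or $6$.} We apply Lemma \ref{wall} with $\Delta=F$. It suffices to show that $C$ never meets $F$.

Suppose that $C$ meets a curve $C'$ of $F$ at $x$. Only two curves of $\Delta^+$ pass through $x$, so the stabilizer $H$ of $x$ preserves both. By Lemma \ref{local}(1) we have $1\ne H=G_C\subset G_{C'}$. If $I=3$, then $C+C'$ is a T-chain, a contradiction.

Let $I=6$. By Lemma \ref{gaps}, a connected component of $F$ is of one of two kinds. Either it is a single curve whose stabilizer equals its inertia group, or it is the $G$-stable chain over $[1,5]_6$, whose inertia groups have orders $2,3,2$.

If $H\ne G_{C'}$, then $C'$ lies in a chain of the second kind, and $H$ is its inertia group. If $C'$ is an end of the chain, it meets three translates of $C$. If it is the middle curve, it meets two. In both cases it has four neighbours in $\Delta^+$, which is impossible. So $H=G_{C'}$.

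If $|H|=2$, then $C'$ is a T-chain.

If $|H|=3$, then $C+C'$ is a T-chain. Indeed, $C'$ and $g(C')$ are disjoint. If $g(C)$ met $C'$, then $\Delta^+$ would contain a cycle. If $g(C)$ met $C$, the intersection point would be $g$-fixed, and a $g^3$-fixed curve would be a third curve through it.

If $|H|=6$, then $g$ acts on the tangent lines of $C$ at its two fixed points by $\zeta_6$ and $\zeta_6^{-1}$. The normal eigenvalues are $1$ and $\zeta_6^2$. So $C$ joins a $g$-fixed curve to an end of a chain of the second kind. These five curves form a T-chain.

Each possibility contradicts our assumption.

\smallskip
\emph{Case 3. $I=9$.} Here we shall choose $e$ anew. Put $\tau=g^3$, so that $F$ is the disjoint union of the $\tau$-fixed curves. We write $f,f'$ for curves of $F$, and $u,u'$ for $\tau$-stable $(-2)$-curves not in $F$. A curve $u$ has two $\tau$-fixed points, and exactly one of them lies on $F$.

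Call a $G$-stable set of curves $\Delta\supset F$ \emph{paired} if each of its connected components is a curve $f$ or a chain $fu$. Choose a paired $\Delta$ with the largest possible number of curves.

\smallskip
\emph{Claim 1. There is a nonzero isotropic class in $\NS(S)^G$ orthogonal to $\Delta$.}

Each orbit of components $fu$ gives a curve on $Z$, whose pull-back is the orbit sum of $u+\frac12f$. These curves are mutually orthogonal. The square is $-1/6$ for an orbit of length $1$, and $-1/2$ for an orbit of length $3$. By Proposition \ref{basket}, there are at most $1+3t_9$ curves of the first sort and at most $t_3$ of the second.

Now look at the right side of Lemma \ref{witt}. The space $L_3$ contains a vector of square $-1/2$. The space $L_9$ contains three orthogonal vectors of square $-1/6$, given by the rays $(1,9)$, $(4,9)$ and $(7,9)$. For a standard pair, $S_\infty$ is of type $\rI_0^*$. Its central curve has four $\tau$-fixed points, so together with the identity component it forms a $G$-stable chain $fu$. Hence $N(Z_{\rm st})$ contains a vector of square $-1/6$ orthogonal to the fibre class.

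So the span of our curves embeds isometrically in the right side with an isotropic vector in its orthogonal complement. The claim follows from Witt's cancellation theorem.

\smallskip
\emph{Claim 2. In Lemma \ref{wall}, the set $\iota\Delta$ is again paired.}

We may assume that $C$ meets $\Delta$. Suppose that $C$ is not $\tau$-stable. Then it contains no $\tau$-fixed point, as its three $\tau$-translates would all pass through that point. So it meets some $u\subset\Delta$, and $u$ has four neighbours in $\Delta^+$, which is impossible. Thus $C$ is $\tau$-stable, and it meets $\Delta$ only in $\tau$-fixed points.

Let $\Theta$ be the connected component of $\Delta^+$ containing $C$. If $\Theta$ contains another translate of $C$, then $G$ acts nontrivially on its diagram. So $\Theta$ is of type $D_4$, and $\iota$ is trivial on it. Otherwise $\Theta$ is one of the chains
\[
fC,\qquad ufC,\qquad fCu'f',\qquad ufCu'f' .
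\]
The first is excluded, since $\Delta^+$ would be a larger paired set. In the other three cases, $\iota(\Delta\cap\Theta)$ is $fC$, $fC\sqcup f'$ and $uf\sqcup u'f'$ respectively. This proves the claim.

\smallskip
Since $\iota\Delta$ has as many curves as $\Delta$, Claim 2 applies to it in turn. Starting from the class of Claim 1, we reach a nef invariant isotropic class orthogonal to a paired set, and hence to $F$. Lemma \ref{crit} completes the proof.
\end{proof}

\section{Classification of log Enriques surfaces}

In this section we prove the Main Theorem (3) and the Corollary, and we determine which baskets occur.

\begin{lemma}\label{isstd}
A generic admissible pair without T-chains is standard.
\end{lemma}

\begin{proof}
For $I=2$, each curve of $F$ is a T-chain, so $F$ is empty. Let $I\ge3$. By the Main Theorem (1), the pair comes from Table 1. We may assume $I\le11$.

\smallskip
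\emph{Step 1. $\Phi_0$ is of type ${}_I\rI_n$ and $\Phi_\infty$ is of standard type.}

If $\Phi_0$ is of type ${}_m\rI_n$ with $r=I/m>1$, then $C_0+\dots+C_{r-2}$ in (a) is a T-chain, because $C_{-1}$ lies neither in $F$ nor in a translate. If $I=4$ and $\Phi_\infty$ is of type $\rI_n^*$ with $n\ge2$, then $C_2$ in (b) is a T-chain.

In every other case to be excluded, $X$ has the fibres shown in some entry of the following table. The last column gives the length of a chain of $G$-stable $(-2)$-curves on $S$. In each fibre the chain starts at the identity component. The summand $\mathbf 1$ is the pull-back of a section of $X$. It is used only when $c\ge2$, in which case $X$ has no multiple fibre and hence has a section.
\[
\begin{array}[t]{c|l|l|l}
I&\text{on }X&\text{on }S&\text{length}\\\hline
3&\rII\text{ or }\rI_n^*&\rI_0^*\text{ or }\rI_{3n}^*&2\\
3&\rIII&\rIII^*&7\\
4&\rII\text{ or }\rIV^*&\rIV^*&3\\
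5&\rII&\rII^*&8\\
5&\rIII^*&\rIII^*&7\\
5&\rI_n^*&\rI_{5n}^*&\mathbf1+3\\
7&\rII^*&\rII^*&8
\end{array}
\quad
\begin{array}[t]{c|l|l|l}
I&\text{on }X&\text{on }S&\text{length}\\\hline
7&\rIV^*&\rIV^*&\mathbf1+5\\
7&\rIV,\ \rI_n^*&\rIV,\ \rI_{7n}^*&2+\mathbf1+3\\
8&\rIV,\ \rI_n^*&\rIV^*,\ \rI_{8n}&5+\mathbf1+1\\
9&\rIII^*&\rIII^*&\mathbf1+7\\
10&\rIII,\ \rIV^*&\rI_0^*,\ \rIV^*&3+\mathbf1+5\\
11&\rII,\ \rIII^*&\rII^*,\ \rIII&8+\mathbf1+1\\
11&\rIII,\ \rIV^*&\rIII^*,\ \rIV&7+\mathbf1+2
\end{array}
\]
For $\rIV^*$ with $I=8,10$, the stability of the curves follows from (c). In the other cases it holds because $G$ acts on the diagram, fixing the identity component, through a group of order dividing $I$.

Every length is at least $I-1$. Take a subchain $A$ of length $I-1$. By Lemma \ref{local}(3), the component of $A\cup F$ containing $A$ is a chain or a cycle. A cycle cannot contain the section, since all the other curves are vertical. Nor can it lie in an additive fibre. So the component is a chain, and $A$ is a T-chain, a contradiction.

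\smallskip
\emph{Step 2. We have $n=0$, and the fibres over $s\ne0,\infty$ are irreducible.}

Otherwise some $G$-orbit of fibre components consists of $I$ linearly independent curves. Then $\NS(S)_\C$ contains a nonzero vector of $V_{g^*}$. This is impossible, because $\NS(S)$ is nondegenerate and orthogonal to $V_{g^*}$.
\end{proof}

\begin{lemma}\label{conn}
For standard pairs of a given order $I$, the isometry $g^*$ together with the domain $D_{g^*}$ is unique up to an isometry of $\Lambda$.
\end{lemma}

\begin{proof}
For $I=2$ this holds because all Enriques surfaces are deformation equivalent \cite[Chapter VIII]{BHPV}.

Let $3\le I\le11$. By Tate's algorithm, the Jacobian of $X$ has an equation
\[
y^2=x^3+a_2(s)x^2+a_4(s)x+a_6(s).
\]
Here the degrees of $(a_2,a_4,a_6)$ are at most $(1,2,4)$, $(1,1,2)$, $(0,1,2)$, $(0,1,1)$ or $(0,0,1)$, according as $\Phi_\infty$ is of type $\rIV$, $\rI_1^*$, $\rIV^*$, $\rIII^*$ or $\rII^*$. The conditions of Definition \ref{std} on the fibres define a Zariski open subset of this vector space.

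The surface $X$ is given by such an equation and a point of order $I$ on the curve over $s=0$. The three constant terms are free parameters, so the monodromy of this curve is $\mathrm{SL}_2(\Z)$. It acts transitively on the points of order $I$. Hence the parameter space is connected. Locally on it, the logarithmic transformation and the base change can be made in families. The only singularities to be resolved lie over $\infty$ and have constant type. So the pairs $(S,g)$ form smooth families, in which $g^*$ is locally constant.

Let $I\ge13$. After scaling, the surfaces with fibres $(\rII,\rIII^*)$ and $(\rIII,\rIV^*)$ are
\[
y^2=x^3+sx+s\qquad\text{and}\qquad y^2=x^3+sx+s^2 .
\]
So each row gives one pair. The two rows for $I=13$ give isomorphic pairs, since a K3 surface with a non-symplectic automorphism group of order $13$ is unique, together with the group \cite{OZ2}.
\end{proof}

\begin{proof}[Proof of the Main Theorem (3)]
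Let $\rho_I$ and $D_I$ be the isometry and the domain of Lemma \ref{conn}. Let $\Gamma_I$ be the group of isometries of $\Lambda$ which commute with $\rho_I$ and preserve $D_I$. By Lemma \ref{stdbasket} we have $\dim V_{\rho_I}=\mu_I$, so $\dim D_I=d_I$.

By Lemmas \ref{good} and \ref{dict}, the assignment $\omega\mapsto(S_\omega,g_\omega)$ maps $D_I/\Gamma_I$ to the set of crepant classes of K3 type and index $I$. The map is surjective by Proposition \ref{generize} and Lemmas \ref{isstd} and \ref{conn}.

Fix a good class $h$. Every crepant class contains a surface $\overline S_\omega/\langle g_\omega\rangle$. These surfaces are all $\Q$-Gorenstein deformation equivalent, by Lemma \ref{good} and the connectedness of $D_I$.

A point of $D_I/\Gamma_I$ over $(S,g)$ is determined by the conjugacy class of $\rho_I$ in the group of Hodge isometries of $H^2(S,\Z)$. This group is arithmetic, so it has finitely many conjugacy classes of elements of finite order \cite{Bo}. Hence the fibres are finite.

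Finally, consider the points $\omega$ such that no root is orthogonal to both $\omega$ and the invariant lattice $\Lambda^{\rho_I}$. They form the complement of a locally finite union of hyperplane sections. This set is not empty, as it contains the periods of standard pairs. At such a point, a general positive invariant class is ample for a suitable marking, and so $g_\omega^*=\rho_I$. An isomorphism between two such pairs therefore gives an element of $\Gamma_I$ matching their periods.
\end{proof}

\begin{proof}[Proof of the Corollary]
Surfaces of index $1$ are crepant birational to smooth K3 surfaces, so they form one class. The Main Theorem gives one class of K3 type for each $I\in\cI$.

We recall the abelian case \cite{Bl,Z}. Since $H^1(Z,\OO_Z)=0$, the generator $g$ has a fixed point on the abelian surface. No nontrivial power of $g$ fixes a curve, so both eigenvalues at this point are primitive $I$-th roots of unity. So is their product. Hence $I$ is odd and $\varphi(I)\le4$. Thus $I=3$ or $5$, and a suitable generator has eigenvalues $(\zeta_3,\zeta_3)$ or $(\zeta_5,\zeta_5^2)$. As $\Z[\zeta_I]$ is a principal ideal domain, each case gives exactly one surface.

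It remains to separate the seventeen classes. The number $\chi(Z,\OO_Z(nK_Z))$ is constant in $\Q$-Gorenstein families. It is also a crepant invariant, being the multiplicity of $\zeta_I^{-n}$ in the virtual representation $H^*(S,\OO_S)$. As a function of $n$, it has least period $I$ when $I\ge3$. It is constant, equal to $2$ or $1$, when $I=1$ or $2$ respectively. It takes a negative value exactly for the surfaces of abelian type.
\end{proof}

\begin{prop}\label{sixtytwo}
The baskets of maximal log Enriques surfaces of K3 type and index $I\ge2$ are exactly the following $62$:
\begin{enumerate}
\item $\cB_I+t\cT_r$, where $I\in\cI$, $1<r\mid I$ and $0\le t\le d_I$;
\item $\cB_4+t_2\cT_2+t_4\cT_4$, where $(t_2,t_4)=(1,1),(2,1),(3,1),(1,2)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $3\le I\le11$ and $t\le d_I$, a fibre $\rI_t$ occurs together with a fibre of standard type \cite{P}. So Lemma \ref{stdbasket} gives the baskets in (1). For $I=2$, use Enriques surfaces, the pairs $({}_2\rI_0,\rI_t)$ with $1\le t\le9$, and $(\rI_1,\rI_9)$. For $I\ge13$ there is only $\cB_I$.

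Two of the numbers $t_r$ can be nonzero only if $I$ is composite and $d_I\ge2$, that is, if $I=4$ or $6$. For $I=6$ this is excluded by Table 1 and Lemma \ref{stdbasket}.

Let $I=4$. Then $t_4$ is the number of $g$-fixed curves, and $t_2$ is the number of orbits of length $2$ of curves in $F$. By (a), (b) and (c), the fibres contribute to $(t_2,t_4)$ as follows:
\[
{}_4\rI_n:(0,0),\quad{}_2\rI_n:(n,0),\quad\rI_n:(0,n),\quad\rII:(1,1),\quad\rI_n^*:(n-1,0),\quad\rIV^*:(0,1).
\]
For $\rII$, the fibre of $S$ is of type $\rIV^*$, and $g$ fixes its identity component. So $g$ acts on the central curve as an involution. It exchanges the other two arms, whose ends are $g^2$-fixed. For $\rIV^*$, all components are stable and only the central one is $g$-fixed.

The pairs $({}_2\rI_n,\rIV^*)$ with $n=1,2,3$ and the pair $(\rII,\rIV^*)$ exist \cite{P}, and they give (2). The remaining values $(2,2)$ and $(1,3)$ would need $(\rI_2,\rI_3^*)$ and $(\rI_3,\rI_2^*)$. The corresponding root lattices have rank $8$ and determinants $8$ and $12$. These are not squares, so the lattices do not embed in $E_8$.
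\end{proof}

\begin{remark}
The seven extremal surfaces of \cite{OZ1} lie in two crepant classes, those of the two Shioda--Inose pairs. By \cite[Theorems 1.3 and 1.6]{OZ1}, these are the classes with baskets $10\cT_2$ and $\cB_3+6\cT_3$, the most degenerate ones of indices $2$ and $3$. In Table 1 they are given by $(\rI_1,\rI_9)$ and $(\rI_6,\rIV)$.
\end{remark}

\begin{remark}
The class of index $14$ is given by the K3 surface $y^2=x^3+t^6x+t^2$ with the action $(x,y,t)\mapsto(\eta^{-4}x,\eta^{-6}y,\eta t)$, $\eta^{14}=1$. The ray $(1,2)$ of its singular point $[5,9]_{14}$ has discrepancy $-6/7$. So $14$ should be added to the list of indices in the arXiv version of \cite[Corollary 1.4]{Ku2}.
\end{remark}

\end{document}
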